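# Microscopic phonon counting for states of matter: the Dulong–Petit limit and the Frenkel line of Lennard-Jones systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermodynamic limits of the phonon approach to solids, liquids and gases from the interatomic potential. The results hold for classical particles in three dimensions at every density, uniformly in the particle number, and they include Lennard-Jones argon. No lattice, Debye spectrum or effective Hamiltonian is assumed. We prove that a power-law tail of the potential, however weak, forbids a finite fraction of zero-frequency modes in any arrangement of separated atoms. We then show that, at low temperature, the modes above an anharmonic cutoff $\omega_{\rm F}\propto T^{1/6}$ add at least $k_{\rm B}/2$ each to the heat capacity, up to a small error. These two results give the Dulong–Petit law without a crystallisation hypothesis: as $T\to0$, $c_V\ge(3-o(1))k_{\rm B}$ pointwise and $c_V\to3k_{\rm B}$ in logarithmic mean. It follows that the Frenkel value $c_V=2k_{\rm B}$ is attained on every isochore and at arbitrarily high pressures.

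## I. Introduction

The heat capacity of a substance is usually read as a count of its degrees of freedom. A monatomic gas has $c_V=\frac32k_{\rm B}$, and a classical solid has $c_V=3k_{\rm B}$ because each vibration also stores potential energy. Liquids lie between the two and offer no small parameter [1]. Frenkel proposed that they support shear waves only above a frequency $\omega_{\rm F}$ [2], and the phonon theory of liquids turned this picture into a mode count [3].

Bolmatov, Zav'yalov, Zhernenkov, Musaev and Cai [4] extended the count to all three states, using a postulated symmetry-breaking phonon Hamiltonian and the Debye approximation. In the classical harmonic limit their result for solids and rigid liquids is

$$\frac{E}{Nk_{\rm B}T}=3-\frac32f,\qquad f=\frac23\left(\frac{\omega_{\rm F}}{\omega_{\rm D}}\right)^3,\tag{1}$$

where $\omega_{\rm D}$ is the Debye frequency and $f$ is the fraction of modes removed by the cutoff. They identify the limits $3k_{\rm B}$, $2k_{\rm B}$ and $\frac32k_{\rm B}$, and argue that the Frenkel line $c_V=2k_{\rm B}$ [5] continues to arbitrarily high pressure. Later work has refined the shear spectrum [6] or replaced it by instantaneous normal modes [7,8]. In these theories the link between modes and heat capacity is a modelling assumption, tested against experiment or simulation.

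Even the value $3k_{\rm B}$ is conditional. Its usual derivation presupposes a known crystal with stable phonons, and exchanges the limits $N\to\infty$ and $T\to0$. The harmonic approximation has been justified for one-dimensional chains [9]. In three dimensions, crystalline ground states have been established with added three-body forces [10], but to our knowledge not for the 12–6 Lennard-Jones potential (see the review [11]). The law is also not automatic, since some pair potentials have extensively degenerate ground states and violate it [12].

In this work we remove these assumptions. Theorem 1 shows that almost all modes have a nonzero frequency, whatever the structure. Theorem 2 is a microscopic inequality of the form (1), with a derived cutoff. Together they give our main result, Theorem 3, which is the Dulong–Petit law for Lennard-Jones matter in the thermodynamic limit. We then recover the ideal gas limit, establish the thermodynamic Frenkel line, and bound $c_V$ in terms of the velocity autocorrelation function.

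## II. Collective excitations

### A. Hamiltonian and normal modes

We set $k_{\rm B}$ and the atomic mass to one. Consider $N$ atoms in a periodic cube of side $\ell\ge1$, with $V=\ell^3$ and fixed density $\rho=N/V$. The potential energy is

$$U=\sum_{i<j}v_\ell(x_i-x_j),\qquad v_\ell(x)=\sum_{m\in\mathbb Z^3}v(|x+\ell m|).$$

The potential $v$ is smooth for $r>0$ and has two properties.

1. **Repulsive core.** For some $n>3$, $v(r)\ge cr^{-n}$ at small $r$, and $|v^{(j)}(r)|\le Cr^{-n-j}$ for $r\le1$ and $0\le j\le4$.
2. **Power-law tail.** Beyond some radius, $v$ is a finite sum $\sum_a\gamma_ar^{-n_a}$ with $n_1>n_2>\dots>3$ and $\gamma_1\ne0$.

Lennard-Jones, Mie and soft-sphere potentials with exponents above three all qualify. We write $\nu>3$ for the smallest of $n$ and the $n_a$. The letters $c,C$ denote positive constants independent of $N$ and $T$.

The eigenvalues $\lambda$ of the $3N\times3N$ Hessian $H=\nabla\nabla U$ are the squared frequencies of the instantaneous normal modes [7]. The microscopic counterpart of $f$ is the canonical average

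$$f(\omega)=\frac1{3N}\big\langle\#\{\lambda:|\lambda|\le\omega^2\}\big\rangle .\tag{2}$$

We repeatedly use a packing bound. If the points $x$ of a set in $\mathbb R^3$ are at least $d\le1$ apart, then for any $y$ and $s>3$,

$$\sum_x(1+|x-y|)^{-s}\le C_sd^{-3}.\tag{3}$$

Applied to row and column sums, Eq. (3) bounds operator norms.

### B. Absence of soft phonon branches

**Theorem 1.** *Let $x_1,\dots,x_M$ be points of the periodic cube at mutual distances at least $r_0\in(0,1]$. Let $A$ be a real symmetric matrix with $3\times3$ blocks $A_{ij}=-\nabla\nabla v_\ell(x_i-x_j)$ for $i\ne j$, and arbitrary diagonal blocks of norm at most $D$. For every $\delta>0$ there are $\eta>0$ and $\ell_0$, depending only on $v,r_0,D,\delta$, such that for $\ell\ge\ell_0$ at most $\delta V$ eigenvalues of $A$ lie in $[-\eta,\eta]$.*

The tail gives the Fourier transform of $v$ a branch point. We carry a complex wave vector around it. A macroscopic set of zero modes would have to survive this continuation, but the matrix returns with a large diagonal term that removes them.

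Complex wave vectors were used by Thomas to exclude flat bands of periodic Schrödinger operators [13]. The use of subharmonicity follows Herman and Craig and Simon [14], and Bourgain and Klein obtained deterministic mode-counting bounds for Schrödinger operators [15]. For finite-range couplings the analogous statement can fail [16].

*Proof.* Note that $M\le CV$. We use the fact that a perturbation of rank $r$ changes the number of singular values below any threshold by at most $r$.

**Step 1: real wave vectors.** Make the Ewald splitting $v=u+w$, where

$$u(x)=\sum_a\frac{\gamma_a}{\Gamma(n_a/2)}\int_0^1t^{n_a/2-1}e^{-t|x|^2}dt .$$

The integral over $(0,\infty)$ would give the tail exactly. Hence $|\nabla\nabla w|\le Ce^{-|x|^2/2}$ for $|x|\ge r_0$, and $|\nabla\nabla u|\le C(1+|x|)^{-\nu-2}$. The Fourier transform of $u$ is $\psi(q\cdot q)$, with

$$\psi(\xi)=\sum_a\frac{\pi^{3/2}\gamma_a}{\Gamma(n_a/2)}E_{1+\sigma_a}(\xi/4),\qquad\sigma_a=\frac{n_a-3}2 .$$

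Here $E_{1+\sigma}(y)=\int_1^\infty t^{-1-\sigma}e^{-yt}dt$ is the generalised exponential integral. It continues to an entire function of $\ln y$, and it changes by $-2\pi ie^{i\pi\sigma}y^\sigma/\Gamma(1+\sigma)$ when $\ln y$ increases by $2\pi i$ [17]. For $\xi>0$ this gives

$$\psi(e^{2\pi i}\xi)-\psi(\xi)=j(\xi):=\sum_ab_a\xi^{\sigma_a},\qquad b_1\ne0.\tag{4}$$

Let $\mathbf e=(0,0,1)$. For all $i,j$ and real $z$ define

$$A^u(z)_{ij}=-\sum_m\nabla\nabla u(y)\,e^{-iz\mathbf e\cdot y},\qquad y=x_i-x_j+\ell m .$$

Define $A^w(z)_{ij}$ in the same way from $w$ for $i\ne j$, and put $A^w(z)_{ii}=A_{ii}-A^u(0)_{ii}$. The matrix $A^w(z)$ is entire in $z$ and is bounded on bounded sets, uniformly in the configuration and in $\ell$. By Poisson summation, $A(z)=A^w(z)+A^u(z)$ equals

$$A(z)=A^w(z)+\frac1V\sum_{p\in(2\pi/\ell)\mathbb Z^3}\psi(\xi_p(z))\,P_p(z),\tag{5}$$

where

$$\xi_p(z)=|p|^2+2p_3z+z^2,\qquad P_p(z)_{ij}=(p+z\mathbf e)(p+z\mathbf e)^{\mathsf T}e^{ip\cdot(x_i-x_j)} .$$

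Each $P_p(z)$ has rank at most one.

For real $z$, Eq. (3) gives $\|A(z)\|+\|A'(z)\|\le C_0$. For $z\in(2\pi/\ell)\mathbb Z$, the matrix $A(z)$ is unitarily equivalent to $A(0)=A$. Suppose that $A$ has more than $\delta V$ eigenvalues in $[-\eta,\eta]$, with $\eta<1/2$. If $\ell\ge\pi C_0/\eta$, then

$$A(z)\text{ has more than }\delta V\text{ singular values}\le2\eta\text{ for every real }z.\tag{6}$$

We show that this is impossible for small $\eta$.

**Step 2: continuation.** Take $k\ge1$ and $0<\kappa<1/2$, to be fixed below. Put $z=ke^\zeta$, where $\zeta=a+i\theta$ ranges over the rectangle $|a|\le\kappa$, $0\le\theta\le2\pi$. Delete from Eq. (5) the shell $ke^{-2\kappa}<|p|<ke^{2\kappa}$. For large $\ell$ it contains at most $C\kappa k^3V$ vectors.

The zeros of $\xi_p$ are $z_\pm=-p_3\pm i(p_1^2+p_2^2)^{1/2}$, and both have modulus $|p|$. For the remaining $p$ we can therefore define, with principal logarithms on the right,

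$$\ln\xi_p=\begin{cases}2\ln k+2\zeta+\sum_\pm\ln(1-z_\pm/z),&|p|\le ke^{-2\kappa},\\[2pt]2\ln|p|+\sum_\pm\ln(1-z/z_\pm),&|p|\ge ke^{2\kappa}.\end{cases}\tag{7}$$

These functions are analytic on the rectangle and real on the side $\theta=0$. Inserting them in the truncated Eq. (5) defines an analytic matrix $B(\zeta)$.

For $|p|\le20k$ the values (7) stay in a compact set that depends only on $k$ and $\kappa$. For $|p|>20k$ they lie on the principal branch and $\mathrm{Re}\,\xi_p\ge|p|^2/2$. Thus

$$|\psi(\xi_p)|\,|p+z\mathbf e|^2\le C(k,\kappa)e^{-|p|^2/16}.$$

By the Cauchy–Schwarz inequality, the sum over $p$ has norm at most $C(k,\kappa)$ times that of the matrix $V^{-1}\sum_pe^{-|p|^2/16}e^{ip\cdot(x_i-x_j)}$. The latter is a periodised Gaussian and is bounded by Eq. (3). Hence

$$\|B(\zeta)\|\le C_1,\tag{8}$$

with $C_1\ge1$ independent of $\ell$, $\eta$ and the configuration.

At $\zeta=i\pi$ we have $z=-k$. The second line of Eq. (7) is again real, while the first has imaginary part $2\pi$. By Eq. (4), up to one matrix of rank at most one for each shell vector,

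$$B(i\pi)=A(-k)+J,\qquad J=\frac1V\sum_{|p|<k}j(|p-k\mathbf e|^2)\,P_p(-k).\tag{9}$$

**Step 3: the new term is almost diagonal.** Let $0<\varepsilon<1/2$. Choose a smooth function $0\le\vartheta\le1$, supported in the open unit ball and equal to one for $|q|\le1-\varepsilon$. Let $J_0$ be $J$ with its coefficient $j$ replaced by $b_1\vartheta(p/k)|p-k\mathbf e|^{n_1-3}$. Poisson summation gives

$$(J_0)_{ij}=b_1k^{n_1+2}\sum_m\Phi\big(k(x_i-x_j+\ell m)\big),$$

$$\Phi(y)=\int\frac{d^3q}{(2\pi)^3}\,\vartheta(q)\,|q-\mathbf e|^{n_1-3}(q-\mathbf e)(q-\mathbf e)^{\mathsf T}e^{iq\cdot y}.$$

The matrix $\Phi(0)$ is positive definite, with a lower bound $c_0$ independent of $\varepsilon$. Since $|\Phi(y)|\le C_\varepsilon|y|^{-4}$, all the other $\Phi$ terms together have norm $O_\varepsilon(k^{-4})$. Also $\|A(-k)\|\le C_0$. For large $k$, every singular value of $A(-k)+J_0$ is therefore at least $2s$, where $s=c_0|b_1|k^{n_1+2}/4\ge1$.

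For $|p|<k$ the trace norm of $P_p(-k)$ is at most $4k^2M$. Summing over $p$, for large $\ell$, gives

$$\|J-J_0\|_{\rm tr}\le C(\varepsilon+k^{n_2-n_1})\,k^{n_1+2}M .$$

Here $C$ is independent of $\varepsilon$ and $k$, and the second term is absent for a single power. So for large $k$ at most $C\varepsilon V$ singular values of $J-J_0$ exceed $s$. It follows that at most $C\varepsilon V$ singular values of $A(-k)+J$ are below one.

Now fix $\varepsilon$ so that $C\varepsilon\le\delta/8$, then fix $k$ large, and then fix $\kappa$ so that the shell contains at most $\delta V/8$ vectors. By Eq. (9), the number $L$ of singular values of $B(i\pi)$ that are at least one satisfies $L\ge3M-\delta V/4$.

**Step 4: the maximum principle.** Let the columns of $O_1$ and $O_2$ be the corresponding $L$ left and right singular vectors. The function $\mathcal D(\zeta)=\det[O_1^*B(\zeta)O_2]$ is analytic, and $|\mathcal D(i\pi)|\ge1$. Its modulus is at most the product of the $L$ largest singular values of $B(\zeta)$, so $|\mathcal D|\le C_1^{3M}$.

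On the side $\theta=0$, Eq. (6) leaves at least $7\delta V/8$ singular values of $B$ that do not exceed $2\eta$. At least $\delta V/2$ of these are among the $L$ largest. On that side, therefore, $|\mathcal D|\le C_1^{3M}(2\eta)^{\delta V/2}$.

The harmonic function

$$\Omega(\zeta)=\cos\frac{\pi a}{2\kappa}\;\frac{\sinh[\pi(2\pi-\theta)/2\kappa]}{\sinh(\pi^2/\kappa)}$$

is at most one on that side and vanishes on the other three. Since $\ln|\mathcal D|$ is subharmonic, it is bounded by $3M\ln C_1+\frac12\delta V\,\Omega\ln(2\eta)$ throughout the rectangle. At $\zeta=i\pi$ this reads

$$0\le3M\ln C_1-\frac{\delta V\,\ln(1/2\eta)}{4\cosh(\pi^2/2\kappa)} .$$

Because $M\le CV$, this fails for a sufficiently small $\eta$ independent of $\ell$. We fix that $\eta$ and then choose $\ell_0$. ∎

## III. Statistical mechanics of aggregation states

### A. Free energy and the fraction of soft modes

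Write $\beta=1/T$, $Z=V^{-N}\int e^{-\beta U}dx$ and $U_0=\min U$. The excess free energy is $F_{\rm ex}=-T\ln Z$. The excess entropy per atom, $s_{\rm ex}=(\langle U\rangle-F_{\rm ex})/NT$, is nonpositive by Jensen's inequality. The heat capacity satisfies

$$c_V-\frac32=\frac1N\mathrm{Var}(\beta U)=T\frac{\partial s_{\rm ex}}{\partial T}.\tag{10}$$

We measure the crowding of atom $i$ by

$$e_i=\sum_{j\ne i}\varphi_{ij},\qquad\varphi_{ij}=\sum_m|x_i-x_j+\ell m|^{-\nu}.$$

A continuous radial potential that exceeds $cr^{-n}$ near zero and $-Cr^{-\nu}$ near infinity, with $n,\nu>3$, is stable: its total energy is at least $-CN$ [18]. Taking many periodic copies transfers this bound to the cube. Applied to $v-c'r^{-\nu}$ with small $c'$, it gives

$$U\ge c\sum_ie_i-CN.\tag{11}$$

In a ground state the atoms are uniformly separated, by the following standard argument. Suppose that the smallest distance $d$ is small. By Eq. (3), an atom of a closest pair has interaction energy at least $cd^{-n}-Cd^{-3}$. Some point of the cube lies at distance at least $(3/8\pi\rho)^{1/3}$ from all the other atoms, and there its energy would be at most $Cd^{-3}$. Minimality and $n>3$ force $d\ge r_*>0$. In particular $U_0\le CN$.

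For $T\le1$, displace each atom of a ground state by at most $r_*\sqrt T/4$. The Hessian stays bounded, so $U\le U_0+CNT$. Restricting $Z$ to the $N!$ disjoint permutations of this region gives

$$U_0\le\langle U\rangle\le F_{\rm ex}\le U_0+\tfrac32NT\ln(1/T)+CNT .$$

Together with Eq. (11), this yields for $T\le1$

$$-\tfrac32\ln(1/T)-C\le s_{\rm ex}\le0,\qquad\Big\langle\sum_ie_i\Big\rangle\le C_*N.\tag{12}$$

Fix $\Lambda\ge1$ and let $\mathcal G=\{i:e_i\le\Lambda\}$. On average at most $C_*N/\Lambda$ atoms lie outside $\mathcal G$. Atoms in $\mathcal G$ are at least $\Lambda^{-1/\nu}$ from all others, and their blocks $H_{ii}$ are bounded. Theorem 1 thus applies to the principal submatrix $H_{\mathcal G}$.

By Cauchy interlacing, deleting $r$ rows and the matching columns lowers the number of eigenvalues outside an interval by between $0$ and $2r$. Hence $f(\sqrt\eta)\le C_*/\Lambda+\delta/3\rho$, with $\eta$ and $\delta$ as in Theorem 1. Since $\Lambda$ and $\delta$ are arbitrary, for every $\delta>0$ there are $\omega_0>0$ and $N_0$ such that

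$$f(\omega_0)\le\delta\qquad(T\le1,\ N\ge N_0).\tag{13}$$

### B. Anharmonicity and emergence of the cutoff

**Theorem 2.** *For every $\delta>0$ there are $b,T_1>0$, independent of $N$, such that for $T\le T_1$*

$$c_V\ge3-\frac32f(\omega_{\rm F})-\delta,\qquad\omega_{\rm F}=bT^{1/6}.\tag{14}$$

This has the form of Eq. (1), with the true spectrum in place of the Debye count. The exponent has a simple interpretation: a mode with a cubic anharmonicity has a barrier proportional to $\omega^6$, and it is counted when that barrier is large compared with $T$.

*Proof.* **Step 1: a variational inequality.** We use an inequality of Cramér–Rao type, closely related to the Helffer–Sjöstrand representation [19]. For a vector field $X$ on configuration space, with Jacobian $DX$, put $Q=\mathrm{div}X-\beta X\cdot\nabla U$. Integration by parts gives $\langle\phi Q\rangle=-\langle X\cdot\nabla\phi\rangle$. Taking $\phi=1,U,Q$ in turn,

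$$\langle X\cdot\nabla U\rangle=T\langle\mathrm{div}X\rangle,\tag{15}$$

$$\langle\beta UQ\rangle=-\langle\mathrm{div}X\rangle,\qquad\langle Q^2\rangle=\langle\mathrm{tr}[(DX)^2]+\beta X\cdot HX\rangle .$$

The last identity also uses Eq. (15) for the field $(DX)X$. From $\mathrm{Var}(\beta U+Q)\ge0$ we obtain

$$N\left(c_V-\tfrac32\right)\ge\big\langle2\,\mathrm{div}X-\mathrm{tr}[(DX)^2]-\beta X\cdot HX\big\rangle.\tag{16}$$

**Step 2: trial fields.** For a harmonic system the optimal field is $\frac12H^{-1}\nabla U$. We regularise the inverse and freeze the crowded atoms.

Let $0\le\chi_0\le1$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Let $\chi$ be the diagonal matrix that multiplies the coordinates of atom $i$ by $\chi_i=\chi_0(e_i/\Lambda)$. For a new parameter $0<\eta\le1$, set

$$\tilde H=\chi H\chi,\qquad G=(\tilde H-i\eta)^{-1},\qquad X_h=\chi\,h(\tilde H)\,\chi\nabla U .$$

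We need three functions $h$:

$$h_0=\frac\eta{\lambda^2+\eta^2},\qquad h_1=\frac\lambda{2(\lambda^2+\eta^2)},\qquad h_2=\lambda h_1^2 .$$

The matrices $h(\tilde H)$ are respectively $\mathrm{Im}\,G$, $\frac12\mathrm{Re}\,G$ and $\frac14\mathrm{Re}\,G-\frac\eta8\mathrm{Im}\,G^2$. Each has norm at most $1/\eta$, and $\|h(\tilde H)\tilde H\|\le1$. The fields are smooth, and their $i$-th components vanish near collisions of atom $i$. This justifies the integrations by parts.

**Step 3: derivatives.** From here on, constants may depend on $\Lambda$ but not on $\eta$. Let $\mathcal A=\{i:e_i\le2\Lambda\}$. Rows of $DX_h$ outside $\mathcal A$ vanish, so only its $\mathcal A\times\mathcal A$ block enters the traces in Eq. (16).

For $i\in\mathcal A$ all other atoms are a fixed distance away. The first three derivatives of $v_\ell(x_i-x_j)$ are then at most $C\varphi_{ij}$, and $\sum_j\varphi_{ij}\le2\Lambda$. Similarly $|\partial_j\chi_i|\le C\varphi_{ij}$ for $j\ne i$, and $|\partial_i\chi_i|\le C$. In particular $\|H_{\mathcal A}\|\le C$.

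For a matrix function $S$ and a vector $a$, let $(\partial S)a$ denote the matrix with columns $(\partial_\mu S)a$, where $\mu$ runs over the coordinates of $\mathcal A$. In the Hilbert–Schmidt norm,

$$\|(\partial\chi)a\|_2+\|(\partial\tilde H)a\|_2\le C|a_{\mathcal A}|.\tag{17}$$

The first bound is immediate. For the second, put $a'=\chi a$ and note that $(Ha')_i=\sum_{l\ne i}\nabla\nabla v_\ell(x_i-x_l)(a'_i-a'_l)$. At fixed $a'$, its derivative with respect to $x_j$, $j\ne i$, is at most $C\varphi_{ij}(|a'_i|+|a'_j|)$. Its derivative with respect to $x_i$ is at most the sum of these bounds. Squaring, applying Cauchy–Schwarz with weights $\varphi_{ij}$, and summing over $\mathcal A$ gives $C|a'|^2$. The terms in which $\chi$ is differentiated follow from the first bound and $\|H_{\mathcal A}\|\le C$.

Since $\partial G=-G(\partial\tilde H)G$, Eq. (17) gives $\|(\partial h(\tilde H))a\|_2\le C|Ga|/\eta$ for real $a$. Put

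$$y=G\chi\nabla U,\qquad W=\big(|y|+|(\nabla U)_{\mathcal A}|\big)/\eta .$$

On the $\mathcal A\times\mathcal A$ block, the product rule gives

$$DX_h=\chi\,[\,h(\tilde H)\chi H+R\,]+R',$$

where $R=(\partial h(\tilde H))\chi\nabla U+h(\tilde H)(\partial\chi)\nabla U$ and $R'=(\partial\chi)h(\tilde H)\chi\nabla U$. These satisfy $\|R\|_2\le CW$ and $\|R'\|_2\le C\eta W$, while $\|h(\tilde H)\chi H_{\mathcal A}\|_2\le C\sqrt N/\eta$. Moving the leading $\chi$ to the right inside the traces, we find

$$\begin{aligned}\mathrm{div}X_h&=\mathrm{tr}[h(\tilde H)\tilde H]+O(\sqrt NW),\\ \mathrm{tr}[(DX_h)^2]&=\mathrm{tr}[(h(\tilde H)\tilde H)^2]+O(\sqrt NW+W^2).\end{aligned}\tag{18}$$

**Step 4: size of the error.** The field with components $\chi_0(e_i/2\Lambda)\nabla_iU$ has divergence at most $CN$. Equation (15) then gives $\langle|(\nabla U)_{\mathcal A}|^2\rangle\le CNT$.

Let $\bar w^2=\langle W^2\rangle/N$ and assume $\tau:=T/\eta^3\le1$. Equations (15) and (18) with $h_0$ give

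$$\eta\langle|y|^2\rangle=\langle X_{h_0}\cdot\nabla U\rangle\le CNT(1+\bar w).$$

Therefore $\bar w^2\le C\tau(1+\bar w)$, and so $\bar w\le C\sqrt\tau$.

**Step 5: counting modes.** Take $X=X_{h_1}$ in Eq. (16). Since $X\cdot HX=X_{h_2}\cdot\nabla U$, Eq. (15) gives $\beta\langle X\cdot HX\rangle=\langle\mathrm{div}X_{h_2}\rangle$. By Eq. (18), each eigenvalue $\lambda$ of $\tilde H$ contributes $2\lambda h_1-2(\lambda h_1)^2$. Thus

$$c_V-\frac32\ge\frac1{2N}\left\langle\sum_\lambda\left[1-\frac{\eta^4}{(\lambda^2+\eta^2)^2}\right]\right\rangle-C\sqrt\tau .$$

Each bracket is nonnegative, and it exceeds $1-K^{-4}$ when $|\lambda|>K\eta$, for any $K\ge1$. The matrices $H$ and $\tilde H$ share the principal submatrix $H_{\mathcal G}$. By interlacing, the mean number of such eigenvalues is at least $3N[1-f(\sqrt{K\eta})]-6C_*N/\Lambda$. Hence

$$c_V\ge3-\tfrac32f(\sqrt{K\eta})-\tfrac32K^{-4}-3C_*/\Lambda-C\sqrt\tau .$$

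Choose $K$ and $\Lambda$ large, and then $\tau$ small, so that the last three terms total at most $\delta$. For $T\le T_1:=\tau$, take $\eta=(T/\tau)^{1/3}$. This proves Eq. (14). ∎

### C. Thermodynamic limits

#### 1. Dulong–Petit limit: $c_V=3k_{\rm B}$

**Theorem 3.** *Let $v$ be as in Sec. II A, and fix any density. For every $\delta>0$ there are $T_0>0$ and $N_0$ such that*

$$c_V\ge3-\delta\qquad(T\le T_0,\ N\ge N_0).\tag{19}$$

*Moreover, as $N\to\infty$ and $T\to0$, in either order or together,*

$$\frac1{\ln(1/T)}\int_T^1|c_V(T')-3|\,\frac{dT'}{T'}\longrightarrow0,\tag{20}$$

$$s_{\rm ex}=-\left(\tfrac32+o(1)\right)\ln\frac1T,\qquad\frac{F_{\rm ex}-U_0}N=\left(\tfrac32+o(1)\right)T\ln\frac1T.\tag{21}$$

*Proof.* The cutoff $bT^{1/6}$ falls below $\omega_0$ at low temperature. Equations (13) and (14), each used with $2\delta/5$ in place of $\delta$, give Eq. (19).

By Eqs. (10) and (12), $\int_T^1(c_V-3)\,dT'/T'\le C$. The negative part of $c_V-3$ is at most $\delta$ below $T_0$ and at most $\frac32$ above it. Therefore

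$$\int_T^1|c_V-3|\,\frac{dT'}{T'}\le C+2\delta\ln\frac1T+3\ln\frac1{T_0},$$

which proves Eq. (20). Integrating Eq. (10) gives the entropy. The free energy follows from $F_{\rm ex}=U_0-N\int_0^Ts_{\rm ex}\,dT'$. ∎

The tail hypothesis cannot simply be dropped. Suppose that $v\ge0$ vanishes beyond $r_c$ and that $\frac{4\pi}3\rho r_c^3\le\frac12$. Inserting the atoms one at a time shows that $Z\ge2^{-N}$. Then $s_{\rm ex}\ge-\ln2$ at all temperatures, and the logarithmic mean of $c_V$ tends to $\frac32$. By Theorem 3, adding an arbitrarily weak van der Waals tail changes this limit to $3$.

#### 2. Ideal gas limit: $c_V=\frac32k_{\rm B}$

This limit follows from the standard Mayer expansion. For large $T$ and complex $\beta$ with $|\beta-1/T|\le1/2T$,

$$I=\int_{\rm cube}|e^{-\beta v_\ell}-1|\,d^3x\le C\int_{\mathbb R^3}\min(1,|\beta v|)\,d^3x\le CT^{-3/n}.$$

Write $Z$ as a sum over families of disjoint sets $S$ of at least two atoms. The weight $\alpha_S$ of a set is the volume average of its connected Mayer graphs. Stability and the tree-graph bound [20, Prop. 6.1(a)] give $|\alpha_S|\le C^{|S|}|S|^{|S|-2}(I/V)^{|S|-1}$. For small $I$ it follows that $\sum_{S\ni i}|\alpha_S|e^{|S|}\le C\rho I$.

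When this sum is at most one, $\ln Z$ is analytic and $|\ln Z|\le\sum_S|\alpha_S|e^{|S|}\le C\rho IN$ [20, Thm. 2.1]. Cauchy's estimate for $\beta^2\partial_\beta^2\ln Z$ then yields

$$0\le c_V-\tfrac32\le CT^{-3/n}.\tag{22}$$

#### 3. The Frenkel line: $c_V=2k_{\rm B}$

At finite $N$ the heat capacity is continuous in $T$. Equations (19) and (22) therefore have the following consequence.

**Corollary.** *At every density there are $0<T_-<T_+<\infty$ such that, for all large $N$, the equation $c_V=2$ has a solution, and every solution $T_{\rm F}$ lies in $[T_-,T_+]$. For $v=4(r^{-12}-r^{-6})$ and all sufficiently large $\rho$, the temperature and pressure at these points satisfy*

$$c\rho^4\le T_{\rm F}\le C\rho^4,\qquad P_{\rm F}\ge c\rho^5,\tag{23}$$

*with constants independent of $\rho$.*

To obtain Eq. (23), rescale to unit density. The system becomes one with potential $4(r^{-12}-\rho^{-2}r^{-6})$ at temperature $T/\rho^4$. For $\rho\ge1$ these potentials obey common core and derivative bounds and have the same $\gamma_1$. All the constants above are therefore uniform, which proves the bounds on $T_{\rm F}$.

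Let $U_s$ be the periodic pair sum of $r^{-s}$ at unit density. The virial theorem gives

$$P=\rho T+\frac{8\rho^5}N\langle2U_{12}-\rho^{-2}U_6\rangle .$$

Stability gives $U_6\le U_{12}+CN$. If the cube is divided into at most $N/2$ cells of bounded diameter, at least half of the atoms share a cell, so $U_{12}\ge cN$. The pressure bound follows. The thermodynamic Frenkel line thus extends to arbitrarily high pressure, as proposed in Refs. [4,5].

**Table I.** The regimes of the phonon approach and their microscopic counterparts.

| Regime | Phonon Hamiltonian and Debye model [4] | Interatomic potential (this work) |
|---|---|---|
| Mode count | $E/NT=3-\frac32f$ | $c_V\ge3-\frac32f(\omega_{\rm F})-\delta$ at low $T$ |
| Dulong–Petit | $\omega_{\rm F}=0$ imposed | $f(\omega_{\rm F})\to0$ and Eqs. (19)–(21) |
| Frenkel line | $\omega_{\rm F}=\omega_{\rm D}$ imposed | $c_V=2$ attained at every density |
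| Ideal gas | couplings set to zero | $c_V=\frac32+O(T^{-3/n})$ |

## IV. Velocity autocorrelations

Equation (16) also links thermodynamics to dynamics at any temperature. The normalised velocity autocorrelation function has the short-time expansion $1-M_2t^2/2+M_4t^4/24-\dots$, with the standard moments $M_2=\langle\mathrm{tr}H\rangle/3N$ and $M_4=\langle\mathrm{tr}H^2\rangle/3N$.

Take $X=a\nabla U$ with constant $a$. This is permitted because, by Eq. (11), the Boltzmann factor vanishes faster than any power at collisions. Applying Eq. (15) to $H\nabla U$ and to $\nabla\Delta U$ gives

$$\beta\langle\nabla U\cdot H\nabla U\rangle=\langle\mathrm{tr}H^2\rangle+T\langle\Delta^2U\rangle .$$

In terms of the pair distribution function $g$, we have $\langle\Delta^2U\rangle=2N\rho\int g\,\Delta^2v\,d^3r$. Optimising Eq. (16) over $a$,

$$c_V\ge\frac32+\frac32\,\frac{M_2^2}{M_4+\frac13\rho T\int g\,\Delta^2v\,d^3r}.\tag{24}$$

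This elementary bound holds in solids, liquids and gases alike and has no adjustable constant.

## V. Discussion and conclusions

We have obtained the Dulong–Petit limit, the ideal gas limit and the thermodynamic Frenkel line between them from one microscopic Hamiltonian. The class covered includes the Lennard-Jones model of argon used in Ref. [4]. Two mechanisms replace the assumption of a lattice. The power-law tail prevents a finite fraction of the modes from having zero frequency, and anharmonicity removes modes from the count only below a cutoff that vanishes with $T$. The Dulong–Petit law therefore holds whether the low-temperature equilibrium state is periodic or not.

The results are classical, and they have definite limits. The upper bound on $c_V$ holds in logarithmic mean, and we do not exclude narrow peaks from transitions accumulating at $T=0$. The constants in Theorems 1 and 2 are far from optimal, so Eq. (14) does not give a numerical heat capacity for a liquid near melting. Equation (24) is the explicit bound available there.

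Our cutoff is also static. We have not identified it with Maxwell's relaxation rate, and we have not shown that the crossing $c_V=2k_{\rm B}$ is unique or coincides with the loss of shear waves.
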